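\documentclass[twocolumn,aps,pre]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Exact critical point and voter scaling of the two-dimensional generalized contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact results for the two-dimensional generalized contact process with two symmetric absorbing states. When the healing rate $\mu$ equals the infection rate $\lambda$, the mean magnetization is conserved for every domain-boundary activation rate $\sigma$. We show that spreading is scale-free on this entire line, which accounts for the $\sigma$-independent critical point seen in simulations. For $\sigma=2\lambda$ we prove that there is a phase transition exactly at $\mu=\lambda$: a seed dies out for all $\mu\ge\lambda$ and can survive for all $\mu$ slightly below $\lambda$. This transition has generalized voter critical behavior. The critical density decays as $\pi/\ln t$, and the stationary density vanishes as $\pi/|\ln(1-\mu/\lambda)|$.
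\end{abstract}

\maketitle

\section{Introduction}

Many nonequilibrium systems undergo a transition from a fluctuating steady state to an absorbing state that they cannot leave. Most such transitions belong to the directed percolation (DP) class, but symmetries can change the critical behavior \cite{Hinrichsen00}. For two equivalent absorbing states, Dornic \emph{et al.}\ \cite{DCCH01} proposed the generalized voter (GV) class, which has logarithmic scaling in two dimensions. They also conjectured that conservation of the mean magnetization suffices for voter-like coarsening. In other models, the transition splits into an Ising and a DP transition \cite{Droz03,ACDM05}.

A basic example with two absorbing states is Hinrichsen's generalized contact process \cite{Hinrichsen97}. Lee and Vojta \cite{LeeVojta11} simulated it on large square lattices. They found that the critical healing rate equals the infection rate to four digits, whatever the domain-boundary activation rate, and they left the reason open. Their data favored GV behavior but could also be fitted by pure power laws. We know of no analytical determination of the critical point or of the critical behavior.

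The closest rigorous work concerns two-state spin systems. The voter model is solved by its duality with coalescing random walks \cite{HolleyLiggett75,BramsonGriffeath80,Frachebourg96}. Its weak perturbations obey reaction-diffusion equations in three or more dimensions \cite{CDP13}. In two dimensions, Cox, Merle, and Perkins \cite{CMP10} and Cox and Perkins \cite{CoxPerkins25} proved coexistence for classes of such perturbations by means of a low-density limit. These theorems do not cover three-state models, in which the intermediate state often destroys voter behavior \cite{DallAsta08}.

The present paper has two aims. The first is to find what singles out equal healing and infection rates. The second is to establish the transition and its critical behavior without fits or closure approximations, which we do for one value of the boundary rate.

Section \ref{sec:model} defines the model and recalls the numerical findings. The results are stated and derived in Sec.\ \ref{sec:exact}. Section \ref{sec:conclusions} summarizes them and lists what remains open.

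\section{Generalized contact process with two absorbing states}
\label{sec:model}

A site $x$ of the square lattice is either active (A) or in one of two inactive states I$_1$, I$_2$. Nearest-neighbor pairs evolve with the rates
\begin{align}
w(\mathrm{AA}\to\mathrm{AI}_k)&=\mu/2, &
w(\mathrm{AI}_k\to\mathrm{I}_k\mathrm{I}_k)&=\mu,\nonumber\\
w(\mathrm{AI}_k\to\mathrm{AA})&=\lambda, &
w(\mathrm{I}_k\mathrm{I}_l\to\mathrm{I}_k\mathrm{A})&=\sigma,
\label{eq:rates}
\end{align}
where $k\ne l$, and with equal rates for the mirror images. We set $\lambda=1$ and assume $\mu,\sigma>0$. This is the model of Ref.\ \cite{LeeVojta11}.

In the decay problem all sites are initially active, and $\rho(t)$ is the density of active sites. In the spreading problem the origin is active and all other sites are in state I$_1$. Then $P_s(t)$ is the probability that the absorbing state has not been reached, and $P_\infty$ is its long-time limit. The number $N_A$ of active sites has mean $N_s(t)$. The mean of $\sum |x|^2$ over the active sites is $N_s(t)R^2(t)$. We also use the susceptibility $\chi=\int_0^\infty N_s(t)\,dt$.

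For $0.01\le\sigma\le1$, the simulations \cite{LeeVojta11} gave $\mu_c=1.0000(2)$. Fits to $P_s\sim t^{-\delta}$, $N_s\sim t^{\Theta}$, $\rho\sim t^{-\alpha}$, and $R^2\sim t^{2/z}$ gave $\delta=0.900(15)$, $\Theta=-0.100(25)$, $\alpha=0.080(4)$, and $z=2.06(8)$. The GV prediction is $\delta=1$, $\Theta=\alpha=0$, and $z=2$, with logarithmic corrections.

\section{Exact analysis}
\label{sec:exact}

\subsection{Method and phase diagram}
\label{subsec:method}

We assign $s_x=+1,0,-1$ to I$_1$, A, I$_2$ and write $\eta_x=1-s_x$ and $M=\sum_x\eta_x$. Spreading starts at $M=1$ and ends when $M=0$. The generator $\cL$ of the process acts as
\begin{align}
\cL s_x=\sum_{y}\Big[&\mu(s_y-s_x)+(\tfrac\sigma2-\mu)(s_x^2s_y-s_x)\nonumber\\
&+(1-\tfrac\sigma2)(s_xs_y^2-s_x)\Big],\label{eq:Ls}\\
\cL s_x^2=\sum_{y}\Big[&\mu(1-s_x^2)+\tfrac\sigma2(s_xs_y-s_x^2)\nonumber\\
&+(1-\tfrac\sigma2)(s_x^2s_y^2-s_x^2)\Big],\label{eq:Ls2}
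\end{align}
where $y$ runs over the neighbors of $x$. Both formulas follow from (\ref{eq:rates}) by inserting the possible values of $(s_x,s_y)$.

Our main tool is a representation by two Ising spins $\omega=\pm1$ per site, whose average is $s_x$. An active site is thus an antiparallel pair. For each ordered pair of neighbors $(x,y)$ we allow three moves. In each move, a spin $i$ at $x$ and a spin $j$ at $y$ are picked at random, and $i'$, $j'$ denote their partners:
\begin{align}
\omega_i&\leftarrow\omega_j,\label{eq:V}\\
\omega_i&\leftarrow\mathrm{sgn}(\omega_i+\omega_{i'}+\omega_j),\label{eq:M1}\\
\omega_i&\leftarrow\mathrm{sgn}(\omega_i+\omega_{i'}+2\omega_j+\omega_{j'}).\label{eq:M2}
\end{align}
The moves occur at rates $2$, $2\mu-\sigma$, and $\sigma-2$, respectively, which requires $2\le\sigma\le2\mu$.

If $x$ is active, all three moves copy $\omega_j$, at total rate $2\mu$. The site then heals with probability $1/2$ into the color of an inactive $y$, or with probability $1/4$ into each color if $y$ is active. If $x$ is inactive and $y$ active, only (\ref{eq:V}) can activate $x$, and it does so with probability $1/2$. If $x$ and $y$ have opposite colors, (\ref{eq:V}) and (\ref{eq:M2}) always activate $x$, while (\ref{eq:M1}) never does. These are precisely the rates (\ref{eq:rates}).

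At $(\mu,\sigma)=(1,2)$ only the copying move remains. The process is then a voter model with two voters per site, i.e., a stepping stone model \cite{KimuraWeiss64}. We call this the voter point.

We now state the results. The symbol $\simeq$ means that the ratio tends to one, and $c,C$ are positive constants that may change from line to line.

\emph{(i) The line $\mu=1$.} For every $\sigma>0$ we have $P_\infty=0$, $\chi=\infty$, and
\begin{equation}
\frac1{1+8t}\le P_s(t)\le\frac{2}{(\sigma_0t)^{2/3}},
\label{eq:Psbounds}
\end{equation}
where $\sigma_0=\min(1,\sigma)$. Off the line,
\begin{equation}
P_\infty\le|1-\mu|,\qquad \chi\ge\frac1{4|1-\mu|}.
\label{eq:offline}
\end{equation}

\emph{(ii) The voter point.} For $t\to\infty$,
\begin{gather}
\rho\simeq\frac{\pi}{\ln t},\qquad N_s\simeq\frac{2\pi}{\ln t},\qquad R^2\simeq4t,\label{eq:GV}\\
c\,\frac{\ln t}{t}\le P_s\le C\,\frac{\ln t}{t}.\label{eq:GVPs}
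\end{gather}

\emph{(iii) The inactive side.} $P_\infty=0$ whenever $2\le\sigma\le2\mu$.

\emph{(iv) The active side.} Let $\epsilon=1-\mu$. There is an $\epsilon_0>0$ such that $P_\infty>0$ whenever
\begin{equation}
0<\epsilon<\epsilon_0,\qquad|\sigma-2|\le\epsilon\ln(1/\epsilon).
\label{eq:region}
\end{equation}
As $\epsilon\to0$ in this region,
\begin{equation}
\rho_{st}\simeq\pi/\ln(1/\epsilon),
\label{eq:rhost}
\end{equation}
where $\rho_{st}$ stands for either the upper or the lower long-time limit of $\rho(t)$. For $\sigma=2$, moreover,
\begin{equation}
c\,\epsilon/\ln^3(1/\epsilon)\le P_\infty\le\epsilon.
\label{eq:Pinf}
\end{equation}

If $\mu_c$ is the supremum of the healing rates with $P_\infty>0$, then (iii) and (iv) give
\begin{equation}
\mu_c(\sigma=2)=1 .
\end{equation}

\subsection{Scale invariance on the line $\mu=1$}
\label{subsec:line}

Let $n_{A1}$, $n_{A2}$, $n_{AA}$, and $n_{12}$ count the bonds of types AI$_1$, AI$_2$, AA, and I$_1$I$_2$. They satisfy $n_{A1}+n_{A2}+2n_{AA}=4N_A$. Every event changes $M$ by $\pm1$, with total rates
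\begin{align}
w_+&=n_{A1}+\mu n_{A2}+\mu n_{AA}+\sigma n_{12},\nonumber\\
w_-&=\mu n_{A1}+n_{A2}+\mu n_{AA}+\sigma n_{12}.
\label{eq:wpm}
\end{align}
Both are positive for $0<M<\infty$. They are at most $CM$, so all moments of $M$ are finite at finite times.

At $\mu=1$ we have $w_+=w_-$ in every configuration. Counted event by event, $M$ is therefore a \emph{simple symmetric random walk}, whatever the value of $\sigma$. It follows that $\av{M}=1$, that $P_\infty=0$, and that $M$ reaches the value $k$ with probability $1/k$. A run with $k$ activations has $2k+1$ events. By the first-passage law of the walk, this has probability
\begin{equation}
\frac{2^{-2k-1}}{k+1}\binom{2k}{k}\simeq\frac{k^{-3/2}}{2\sqrt\pi}.
\label{eq:avalanche}
\end{equation}

The second moment gives a further $\sigma$-independent law. At $\mu=1$ we have $\cL M^2=2w_+$ and $\cL N_A=2\sigma n_{12}-2n_{AA}$. Their difference is $8N_A$, and hence
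\begin{equation}
\av{M^2(t)}=N_s(t)+8\int_0^tN_s(u)\,du.
\label{eq:sumrule}
\end{equation}
The Cauchy-Schwarz inequality gives $P_s\ge\av M^2/\av{M^2}$. Since $N_s\le\av M=1$, the lower bound in (\ref{eq:Psbounds}) follows. For pure power laws we obtain $\delta\le1+\Theta$, and the fitted values of Ref.\ \cite{LeeVojta11} saturate this inequality.

For the upper bound, note that at least $M/2$ sites are not in state I$_1$. Any set of $n$ sites has at least $4\sqrt n$ boundary bonds, so $w_\pm\ge\sigma_0\sqrt{8M}$. Before absorption, the walk visits each positive integer twice on average. The mean time to reach $0$ or $k$ is thus at most $\sum_{j<k}(\sigma_0\sqrt{8j})^{-1}\le\sqrt{k/2}/\sigma_0$. Markov's inequality gives
\[
P_s(t)\le\frac1k+\frac{\sqrt{k/2}}{\sigma_0t}.
\]
Taking $k=\lceil(\sigma_0t)^{2/3}\rceil$ proves the bound for $\sigma_0t\ge1$. It is trivial otherwise.

Now let $\mu$ be arbitrary. By (\ref{eq:wpm}), $w_+/w_-\le\max(\mu,1/\mu)$. Comparison with a biased walk gives $P_\infty\le1-\min(\mu,1/\mu)\le|1-\mu|$.

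Suppose next that $\chi<\infty$. The mean number of healing events is then finite, namely $4\mu\chi$. Activations up to time $t$ exceed healings by $N_A(t)-1$, and $\liminf N_s=0$, so the total number of events has a finite mean. The run therefore ends, and dominated convergence shows that
\begin{equation}
\chi<\infty\quad\Longrightarrow\quad\av{M(t)}\to0 .
\label{eq:chiM}
\end{equation}
But (\ref{eq:wpm}) also gives $|d\av M/dt|\le4|1-\mu|N_s$. A finite $\chi$ thus requires $4|1-\mu|\chi\ge1$. This completes the proof of (i).

In the usual picture of a two-dimensional absorbing-state transition, $P_\infty>0$ for $\mu<\mu_c$ and $\chi<\infty$ for $\mu>\mu_c$. Result (i) excludes $\mu=1$ from both regimes. Wherever that picture holds, $\mu_c$ must equal one, independently of $\sigma$.

\subsection{Critical behavior at the voter point}
\label{subsec:voter}

At the voter point, each spin copies each of the eight spins on the neighboring sites at rate $1/2$. Tracing the copies backward in time gives coalescing random walkers \cite{HolleyLiggett75}. A spin at time $t$ equals the initial spin on which its walker ends. Each walker hops to each neighboring site at unit rate. Its position has the heat kernel $p_t=e^{t\Delta}$, with $\Delta$ the lattice Laplacian. A walker that arrives at the site of another one coalesces with it with probability $1/2$.

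Let $Q(t)$ be the probability that the two walkers starting from one site are still distinct at time $t$. Their separation is a walk of total jump rate 8. Its Green function at the origin is
\[
G(p)=\int_0^\infty\! e^{-pt}p_{2t}(0)\,dt=\frac{2\,\mathbf K\big(8/(8+p)\big)}{\pi(8+p)},
\]
where $\mathbf K$ is the complete elliptic integral as a function of the modulus. The first-return time has the Laplace transform $\phi=1-1/[(8+p)G]$. Each return causes coalescence with probability $1/2$, so the coalescence time has the transform $\phi/(2-\phi)$. Therefore
\begin{equation}
\int_0^\infty\! e^{-pt}Q(t)\,dt=\frac{2/p}{1+\frac2\pi\mathbf K\big(8/(8+p)\big)}.
\label{eq:Q}
\end{equation}
For $p\to0$ this behaves as $2\pi/[p\ln(1/p)]$. Since $Q$ is monotone, the Tauberian theorem gives $Q(t)\simeq2\pi/\ln t$.

In the decay problem, we order the two initial spins of each site at random. Walkers ending on different sites then find opposite spins with probability $1/2$. Distinct walkers end on the same site with probability $O(1/t)$. Hence $\rho=Q/2+O(1/t)$.

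In the spreading problem, a single initial spin is negative. Site $x$ is active if exactly one of its walkers ends on that spin. By the symmetry between the two spins of a site, this is as likely as the event that the walkers are distinct and the first one ends at the origin. Summation over $x$ gives $N_s(t)=Q(t)$ at all times.

It also shows that $R^2$ is the mean-square displacement of the first walker, given no coalescence. Put $t_1=t/\ln^3t$, so that $Q(t_1)\simeq Q(t)$. The displacement before $t_1$ has mean square $4t_1=o(tQ)$ and can be dropped. The later displacement is independent of the history up to $t_1$, with second moment $\simeq4t$ and fourth moment $O(t^2)$. Pairs that are distinct at $t_1$ thus contribute $\simeq4tQ$. By the Cauchy-Schwarz inequality, those among them that coalesce before $t$ contribute at most $Ct\{Q(t_1)[Q(t_1)-Q(t)]\}^{1/2}=o(tQ)$. This proves (\ref{eq:GV}).

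The sum rule (\ref{eq:sumrule}) now gives $P_s\ge[1+o(1)]\ln t/(16\pi t)$. For the upper bound we adapt the argument of Bramson and Griffeath \cite{BramsonGriffeath80}. If a walker starts from every spin, their density per spin at time $t$ equals $P_s(t)$. Divide the lattice into squares of side $b=\lceil P_s^{-1/2}\rceil+1$. A square holds $\bar n\ge2$ walkers on average, so it holds on average at least $(\bar n-1)/2\ge\bar n/4$ disjoint pairs.

During a time $b^2$, two independent walkers from the same square spend a mean time of at least $c$ on a common site. Given that they meet, this mean time is at most $C\ln b$. Each pair therefore meets, and coalesces within a further unit of time, with probability at least $c/\ln b$. Thus
\[
P_s(t+2b^2)\le(1-c/\ln b)P_s(t).
\]
Halving $P_s$ takes a time of at most $CP_s^{-1}\ln(2/P_s)$. Summing over successive halvings gives $t\le CP_s^{-1}\ln(2/P_s)$, which proves (\ref{eq:GVPs}).

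\subsection{Transition at $\sigma=2$: inactive side}
\label{subsec:inactive}

For $\mu>1$ the drift $w_+-w_-$ has no definite sign. We use instead that the maps (\ref{eq:V})--(\ref{eq:M2}) are nondecreasing and odd in the spins. The argument rests on an elementary property of such Boolean functions, related to the reliability inequality of Moore and Shannon \cite{MooreShannon56}.

Fix the times of all moves and the spins picked in them. Then $\omega_i(t)=f_i(\omega(0))$, where $f_i$ is a finite composition of these maps and is again nondecreasing and odd. Let $\omega^{(j)}$ be the configuration whose only negative spin is $j$. For $k\ne j$ we have $\omega^{(k)}\ge-\omega^{(j)}$. If $f_i(\omega^{(j)})=-1$, it follows that
\[
f_i(\omega^{(k)})\ge-f_i(\omega^{(j)})=+1 .
\]
At most one position of the seed can therefore make spin $i$ negative, so
\begin{equation}
\sum_j\mathrm{Prob}\big[\omega_i(t)=-1\,\big|\,\omega(0)=\omega^{(j)}\big]\le1 .
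\end{equation}
The spins are labeled by the group $\mathbb Z^2\times\mathbb Z_2$, and the summand depends only on $i-j$. We may thus sum over $i$ instead of $j$. Since $M$ counts the negative spins, we get $\av{M(t)}\le1$ for all $t$.

From any state with $M\le k$, absorption within unit time has a probability bounded below by a positive constant depending on $k$. Hence $M\to\infty$ in almost every run that survives forever. By Fatou's lemma, this is compatible with $\av M\le1$ only if $P_\infty=0$. This proves (iii).

\subsection{Transition at $\sigma=2$: active side}
\label{subsec:active}

We first derive a reaction-diffusion equation in the region (\ref{eq:region}) and then deduce survival from it. The comparison with the voter model over short times, and the role of three noncoalescing walkers, are ideas taken from Refs.\ \cite{CMP10,CoxPerkins25}.

Equation (\ref{eq:Ls}) can be written as
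\begin{equation}
\cL\eta_x=\Delta\eta_x+\epsilon g_x-(\tfrac\sigma2-1)\sum_yJ_{xy},
\label{eq:drift}
\end{equation}
with $g_x=(1-s_x^2)\sum_ys_y$ and the antisymmetric current $J_{xy}=s_x^2s_y-s_xs_y^2$.

Let $L=\ln(1/\epsilon)$ and $T=\epsilon^{-1}L^{-10}$. Start walkers $X^1,X^2$ from the two spins at $x$, and $X^3$ from a random one of the eight neighboring spins. Let $\cA$ be the event that none of them coalesce by time $T$, and let $q$ be its probability. Proposition 1.3 of Ref.\ \cite{CMP10} states that three simple random walks from distinct sites of $\mathbb Z^2$ avoid each other up to time $t$ with probability $\simeq\mathrm{const}/\ln^3t$, with a positive constant. One hop can put our walkers on distinct sites, so $q\ge cL^{-3}$. We define a rate and a length by
\begin{equation}
\gamma=2\epsilon q,\qquad \ell=\lceil\gamma^{-1/2}\rceil .
\end{equation}

Fix an integer $D$ and a number $K$. The \emph{restricted process} evolves in the square $\Lambda=\{|x_1|,|x_2|<D\ell\}$, with $\eta=0$ held fixed outside. Let $H_t$ be the heat kernel with absorbing boundary, set to zero outside $\Lambda$, and let $\bar\eta=H_T\eta$. Let $v$ vanish outside $\Lambda$ and solve
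\begin{equation}
\partial_tv=\Delta v+\gamma F(v),\qquad F(v)=v(1-v)(2-v),
\label{eq:RD}
\end{equation}
in $\Lambda$, with $v(0)=\bar\eta(0)$. Its values stay in $[0,2]$. With the norm $\|f\|=|\Lambda|^{-1}\sum_{x\in\Lambda}\av{|f_x|}$, we claim that
\begin{equation}
\sup_{t\le K/\gamma}\|\bar\eta(t)-v(t)\|\to0\qquad(\epsilon\to0),
\label{eq:hydro}
\end{equation}
uniformly in the initial configuration and in $\sigma$.

In the proof, constants may depend on $D$ and $K$ but not on $\epsilon$. The operator $H_t$ does not increase the norm. The method of images carries the standard bounds for $p_t$ over to the symmetric kernel $H_t$:
\begin{gather}
H_t(x,z)\le C/t,\qquad\sum_z|\partial_tH_t(x,z)|\le C/t,\nonumber\\
\sum_z|H_t(x,z+r)-H_t(x,z)|\le C|r|/\sqrt t .
\label{eq:kernel}
\end{gather}
For $t\le K/\gamma$ we have
\begin{equation}
\epsilon t\le CL^3,\qquad\epsilon\sqrt{tT}\le CL^{-7/2}.
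\label{eq:small}
\end{equation}
We call a site \emph{interior} if its distance from the boundary exceeds $L\sqrt T$. The other sites form a fraction $O(L^{-4})$ of $\Lambda$. A walker started at or next to an interior site leaves $\Lambda$ before time $2T$ with probability $O(e^{-cL^2})$.

\emph{Step 1: short times.} Let $f$ be a bounded function of an interior site and its neighbors. Let $\av{\cdot}_0$ and $\cL_0$ refer to the unrestricted process at the voter point. For equal initial configurations and $u\le2T$,
\begin{equation}
|\av{f(u)}-\av{f(u)}_0|\le CL^{-9}.
\label{eq:short}
\end{equation}
Indeed, with $f_u=e^{u\cL_0}f$, the difference is the integral over $u'\in[0,u]$ of the mean of $(\cL-\cL_0)f_{u-u'}$ at time $u'$. Changing $s_z$ changes $f_u$ by at most $C$ times the probability that one of ten walkers is at $z$. These probabilities sum to at most ten. The rates of $\cL$ and $\cL_0$ differ by $O(\epsilon L)$ in $\Lambda$ and by $O(1)$ outside. The difference is thus at most $CT(\epsilon L+e^{-cL^2})$, which gives (\ref{eq:short}). For the unrestricted process, the same proof applies at every site.

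\emph{Step 2: current and noise.} Integrating (\ref{eq:drift}) against the heat kernel gives
\begin{align}
\bar\eta(t)={}&H_t\bar\eta(0)+\xi(t)\nonumber\\
&+\int_0^t\!H_{t-u+T}\Big[\epsilon g-(\tfrac\sigma2-1)\sum_yJ_{\cdot y}\Big](u)\,du .
\label{eq:mild}
\end{align}
After summation by parts, (\ref{eq:kernel}) bounds the current term by $C\epsilon L\sqrt t$, which tends to zero. The martingale term $\xi$ has variance
\[
\av{\xi_x^2}=\int_0^t\sum_zH_{t-u+T}(x,z)^2\av{c_z(u)}\,du,
\]
where $c_z$ is the total transition rate of site $z$. This rate vanishes if the ten spins on $z$ and its neighbors agree. Their walkers fail to coalesce within a time $T/L$ with probability $O(1/L)$. Applying (\ref{eq:short}) to the preceding interval of that length gives $\av{c_z(u)}\le C/L$ for interior $z$ and $u\ge T/L$. We also have $\sum_xH_u(x,z)^2\le C/u$, so the times $u<T/L$ contribute $O(1/L)$. Altogether,
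\[
\|\xi\|^2\le\frac CL\big[1+\ln(1+t/T)\big]\le\frac{C\ln L}{L}\to0 .
\]

\emph{Step 3: time averaging.} In the term $\epsilon g$, the times $u<2T$ contribute $O(\epsilon T)$. For $u\ge2T$, we replace $g(u)$ by its conditional mean given the history up to $u-2T$. The differences are bounded, and they are uncorrelated at times more than $2T$ apart. The root-mean-square error is therefore $O(\epsilon\sqrt{tT})$.

By (\ref{eq:short}), we may next replace the conditional mean by $\av{g(2T)}_0$, evaluated from the configuration at time $u-2T$. Including the noninterior sites, this costs $C\epsilon t(L^{-9}+L^{-4})$ in norm. All these errors vanish by (\ref{eq:small}).

\emph{Step 4: the reaction term.} Let $\omega^a$ be the initial spin on which $X^a$ ends at time $2T$, with the spins of each active site ordered at random. Let $E$ denote the average over walkers and orderings. Then
\[
\av{g_x(2T)}_0=2E[\omega^3-\omega^1\omega^2\omega^3].
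\]
If $\cA$ fails, two of the walkers have coalesced, and the bracket equals $0$, $\omega^3-\omega^2$, or $\omega^3-\omega^1$. This part of the average has the form $\sum_rk(r)(s_{x+r}-s_x)$, where $k$ does not depend on $x$ and $\sum_r|r||k(r)|\le C\sqrt T$. By (\ref{eq:kernel}), it contributes only $O(\epsilon\sqrt{tT})$ to (\ref{eq:mild}).

On $\cA$ the walkers move independently up to time $T$. The probability that $\cA$ occurs and two of them are then closer than $L^{-3}\sqrt T$ is $O(L^{-6})$. Two walkers at a larger separation $r$ meet during the remaining time with probability at most
\[
\frac{\int_0^{2T}p_{2u}(r)\,du}{\int_0^Tp_{2u}(0)\,du}\le\frac{C\ln L}{L},
\]
because $p_u(r)\le C/(u+|r|^2)$. Up to these errors, the walkers stay independent and end on different sites. Each $\omega^a$ can then be replaced by $(p_T*s)(X^a_T)$. For interior $x$ this is $1-\bar\eta(X^a_T)$, up to a mean error $O(e^{-cL^2})$.

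The event $\cA$ therefore contributes
\[
2q\,\Psi[\bar\eta]_x+O(L^{-6}+qL^{-1}\ln L),
\]
where, with $f^a=f(X^a_T)$,
\[
\Psi[f]_x=E\Big[(1-f^3)\big\{1-(1-f^1)(1-f^2)\big\}\,\Big|\,\cA\Big].
\]
The error vanishes after multiplication by $\epsilon t$, since $\epsilon tq\le K/2$. The noninterior sites again cost $C\epsilon tL^{-4}$.

\emph{Step 5: closing the equation.} We have shown that, up to $o(1)$ in norm,
\begin{equation}
\bar\eta(t)=H_t\bar\eta(0)+\gamma\int_0^{(t-2T)_+}\!\!H_{t-u-T}\Psi[\bar\eta(u)]\,du .
\label{eq:closed}
\end{equation}
The function $v$ satisfies the same equation up to $o(1)$. To see this, start from $v(t)=H_t\bar\eta(0)+\gamma\int_0^tH_{t-u}F(v)\,du$. With (\ref{eq:kernel}), this gives $\|v_{\cdot+r}(u)-v(u)\|\le C|r|/\sqrt u$. On constant functions $\Psi$ equals $F$, and $E[|X^a_T-x|\mid\cA]\le C\sqrt T/q$. Replacing $F(v)$ by $\Psi[v]$ thus costs $O(\epsilon\sqrt{tT})$. By (\ref{eq:kernel}), the shifts of the time arguments cost $O(\gamma T\ln L)$, which also tends to zero.

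Finally, $\|\Psi[\bar\eta]-\Psi[v]\|\le C\|\bar\eta-v\|$. Subtracting the two equations gives
\[
\|\bar\eta(t)-v(t)\|\le o(1)+C\gamma\int_0^t\|\bar\eta(u)-v(u)\|\,du ,
\]
and Gronwall's inequality proves (\ref{eq:hydro}).

\emph{Step 6: growth of a block.} Let $B_j$ be the square $[0,\ell)^2$ shifted by $j\ell$ along the first axis. Call it \emph{good} if the average of $\eta$ over it is at least $1/2$. Fix $0<\kappa<1/4$ and put
\[
\psi_x=\cos\frac{\pi x_1}{2D\ell}\cos\frac{\pi x_2}{2D\ell}.
\]
Choose $D$, independently of $\epsilon$, so large that $\Delta\psi\ge-\kappa\gamma\psi/2$ in $\Lambda$ and $\psi\ge1-\kappa$ on $B_{-1}\cup B_0\cup B_1$.

Suppose that $B_0$ is initially good. Since $F(v)\ge-v/4$, we have $v(t)\ge e^{-\gamma t/4}H_{t+T}\eta(0)$. In the sine expansion of $H_t$, the lowest mode $\psi$ dominates at all sites once $t\ge C(D\ell)^2$, because $|\sin k\theta|\le k\sin\theta$. Hence $v(K_0/\gamma)\ge b_0\psi$, with $K_0$ and $b_0>0$ independent of $\epsilon$.

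For $v\le1-\kappa$ we have $F(v)\ge\kappa v$. The function
\[
\min\{1-\kappa,\ b_0e^{\kappa(\gamma t-K_0)/2}\}\,\psi
\]
is therefore a subsolution of (\ref{eq:RD}). It follows that, for some $K_1$ independent of $\epsilon$,
\begin{equation}
v(\tau)\ge1-2\kappa\quad\text{on }B_{-1}\cup B_0\cup B_1
\label{eq:block}
\end{equation}
for every $\tau\in[K_1/\gamma,2K_1/\gamma]$. Block averages of $\eta$ and $\bar\eta$ differ by $O(\sqrt T/\ell)=o(1)$. By (\ref{eq:hydro}) with $K=2K_1$, the restricted process makes both $B_{-1}$ and $B_1$ good at time $\tau$ with probability $1-o(1)$.

\emph{Step 7: survival.} We finish with a standard block construction \cite{BramsonDurrett88}. A neighbor with $\eta_y=0,1,2$ raises $\eta_x$ from 0 to 1 at the rates $0,1,\sigma$, and from 1 to 2 at the rates $0,\mu/2,\mu$. The downward rates follow by color symmetry. For $\sigma\ge1$, upward rates thus increase with $\eta_y$ and downward rates decrease. Common Poisson clocks then keep the unrestricted process above every restricted one.

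For even $j+n$, call $(j,n)$ \emph{closed} if $B_j$ is good at time $n\tau$ but the process restricted to the corresponding translate of $\Lambda$ fails to make both $B_{j\pm1}$ good at time $(n+1)\tau$. Given the history up to $n\tau$, these events have probability $o(1)$. They involve disjoint sets of clocks when the indices $j$ differ by at least $2D$.

We use two known facts. A field of open sites with a fixed range of dependence and density tending to one dominates an independent field whose density tends to one \cite{LSS97}. In independent oriented site percolation, the probability that the origin starts an infinite open path tends to one with the density \cite{Durrett84}. Applying the first fact level by level, we find that a good block gives rise to good blocks at all times $n\tau$ with probability $1-o(1)$. A single seed activates all of $B_0$ with positive probability. Hence $P_\infty>0$ for small $\epsilon$.

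\subsection{Scaling of $\rho_{st}$ and $P_\infty$ near the voter point}
\label{subsec:scaling}

In the decay problem all blocks are initially good. Every $t\ge K_1/\gamma$ can be written as $n\tau$, with $\tau$ in the range allowed in (\ref{eq:block}). Following open paths backward shows that a given block is good at time $(n-1)\tau$ with probability $1-o(1)$, uniformly in $n$.

Let $m=p_T*s(t)$. We apply (\ref{eq:hydro}) and (\ref{eq:block}) to the last time step. Since $1-m$ lies above the restricted field $\bar\eta$, translation invariance gives $\av{(m_x-2\kappa)_+}=o(1)$. Color symmetry then gives $\av{|m_x|}\le4\kappa+o(1)$.

We now apply (\ref{eq:short}) to $f=1-s_x^2$ and repeat Step 4 with two walkers. The result is
\begin{align*}
\rho(t+2T)&=\tfrac12E\big[1-\av{m(X^1_T)m(X^2_T)};\,\cA'\big]+o(1/L)\\
&=\tfrac12Q(T)\,[1+O(\kappa)+o(1)],
\end{align*}
where the average is restricted to the event $\cA'$ that the two walkers are distinct at time $T$. We have $Q(T)\simeq2\pi/L$. Letting first $\epsilon\to0$ and then $\kappa\to0$ proves (\ref{eq:rhost}).

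It remains to prove the lower bound in (\ref{eq:Pinf}). Consider the monomials $s^\nu=\prod_xs_x^{\nu_x}$ with $\nu_x\in\{0,1,2\}$. They are closed under multiplication because $s_x^3=s_x$. For $2\mu\le\sigma\le2$, all coefficients in (\ref{eq:Ls}) and (\ref{eq:Ls2}) are nonnegative. Each event changes only one site, so $\cL$ acts on one factor of $s^\nu$ at a time. The coefficients are therefore the jump rates of a Markov process $\nu(t)$, which obeys
\begin{equation}
\av{s(t)^{\nu(0)}}=E\big[s(0)^{\nu(t)}\big].
\label{eq:dual}
\end{equation}
This is a branching and annihilating walk that conserves the parity of $\sum_x\nu_x$. Similar duals are known for two-state models \cite{SturmSwart08}.

Let the initial state be active on a finite set $B$ and I$_1$ elsewhere. Then $1-\av{s(t)^{\nu(0)}}$ is the probability that $\nu(t)$ occupies a site of $B$, which is subadditive in $B$. The quantity $W=1-\prod_x(1+s_x)/2$ is a limit of averages of the functions $1-s^\nu$, so $\av W$ is subadditive too. Now $W=0$ for $M=0$, and $1/2\le W\le1$ otherwise. The survival probability from $B$ is thus at most $2|B|P_\infty$. For $B=B_0$ it exceeds $1/2$ by Step 7. Hence $P_\infty\ge1/(4\ell^2)\ge c\epsilon L^{-3}$, which completes the proof of (iv).

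The duality also gives information far from the voter point. By (\ref{eq:dual}) and translation invariance, $\av{M(t)}$ is the mean number of sites occupied by the dual process started from one particle. Parity keeps this number at least one. By (\ref{eq:chiM}), $\chi=\infty$ throughout the region $2\mu\le\sigma\le2$.

\section{Conclusions}
\label{sec:conclusions}

We have traced the coincidence $\mu_c=\lambda$ observed by Lee and Vojta \cite{LeeVojta11} to a conservation law. At $\mu=\lambda$, the magnetization performs an unbiased random walk, and $\sigma$ affects only the times between its steps. For every $\sigma>0$, the avalanche distribution is then exactly (\ref{eq:avalanche}), the survival probability lies between two power laws, and the susceptibility is infinite.

For $\sigma=2\lambda$, we have proved that the transition lies at $\mu=\lambda$ and has the GV exponents $\delta=1$, $\Theta=\alpha=0$, and $z=2$, with the logarithms (\ref{eq:GV}) and (\ref{eq:GVPs}). On the active side, $\rho_{st}$ and $P_\infty$ vanish with the exponents $\beta=0$ and $\beta'=1$. In terms of the magnetization $1-v$, Eq.\ (\ref{eq:RD}) has the cubic drift of the phenomenological Langevin equation of Ref.\ \cite{ACDM05}. Here it follows from the microscopic rates.

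Two questions remain open. First, for $\sigma\ne2\lambda$, which includes the simulated range $\sigma\le\lambda$, we have not proved the GV logarithms or that the active phase ends exactly at $\mu=\lambda$. There, the identification of $\mu_c$ relies on the two-phase picture stated at the end of Sec.\ \ref{subsec:line}. Some such input is needed, since the conservation law also holds in one dimension, where the transition occurs at smaller $\mu$ \cite{Hinrichsen97,LeeVojta10}. Second, at $\sigma=2\lambda$ we have shown that $\chi=\infty$ for all $\mu\le\lambda$, but we have proved survival only for $\mu$ close to $\lambda$. The corresponding extension for two-state voter model perturbations is stated as a conjecture in Ref.\ \cite{CoxPerkins25}.

\end{document}
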